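\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A sharp threshold for spurious fixed points in the Hopfield model taught by distorted copies of one standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\it A Hopfield network of $n$ neurons is taught by the Hebb rule from $p\approx\alpha n$ copies of one standard. Every coordinate of every copy carries an independent Gaussian distortion of size $x$. For each $x>0$ we find the exact threshold $\alpha_c(x)$ above which the standard is, up to sign, the only fixed point. Below the threshold there are exponentially many spurious fixed points, and we find their exponent. The main step is an analytic proof of a second moment inequality on the whole region where this exponent is positive.
\end{abstract}

\section{Introduction}

The state of a Hopfield network is a configuration vector $\vec\sigma\in\{\pm1\}^n$. The $p$ memorized patterns are the rows of a matrix $\bf S$. The connection matrix and the fixed points of the asynchronous dynamics are defined by
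$$J_{ij}=({\bf S}^{\rm T}{\bf S})_{ij}\ (i\ne j),\quad J_{ii}=0;\qquad \sigma_i\sum_jJ_{ij}\sigma_j\ge0\ \text{ for all }i.\eqno(1)$$
A {\it ground state} is a global minimum of the energy $-\frac1n\sum J_{ij}\sigma_i\sigma_j$.

Litinskii \cite{Lit,Lit99} asked what the network remembers when all the patterns are distorted copies of the {\it standard} $\vec\varepsilon=(1,\ldots,1)$. In his basic model the $l$th copy differs from $\vec\varepsilon$ only in its $l$th coordinate, which equals $1-x$. He found all the fixed points. In particular, $\pm\vec\varepsilon$ are the only ones exactly when $x<x_1=p(n-1)/(n+p-2)$. The solution rests on the symmetry of the model, and for unequal distortions only the ground state was determined \cite{Lit,Lit09}.

We distort all the coordinates of all the copies, independently:
$$S_{li}=1+x\,\gamma_{li},\qquad \gamma_{li}\ \text{independent standard Gaussian variables}.\eqno(2)$$
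Any other configuration vector can serve as the standard after a change of signs of the columns. We call a fixed point other than $\pm\vec\varepsilon$ {\it spurious}. We determine when spurious fixed points exist and how many there are.

Learning from noisy copies was studied by replica and signal-to-noise methods in \cite{Fon,Ag}. These works ask when the standard becomes stable, which does not exclude other fixed points. For a related one-flip dynamics, Hartigan's clustering algorithm, Lederman et al.\ \cite{Led} gave a sufficient condition for the absence of wrong fixed points. Our condition is sharp in both directions.

The spurious fixed points turn out to be states with a {\it gap}, that is, with all the local fields of the noise bounded away from zero. For unbiased patterns, Gardner \cite{Gar} computed the {\it mean} number of fixed points, and Treves and Amit \cite{TA} included a gap. Our exponent (6) is of this type, and we claim no novelty for the formula. Recent rigorous results on such means for spin glasses are in \cite{MW}. A large mean does not imply existence. Existence up to the predicted gap was obtained for dense random graphs in \cite{MSS}, and for the Sherrington--Kirkpatrick model, with $o(n)$ exceptional spins, in \cite{DGZ}. These models correspond to $\alpha=\infty$, and both papers assume a second moment inequality that is checked numerically. We prove the inequality needed for the Hebb matrix analytically, at every finite $\alpha$.

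The result is stated in Section 2 and proved in Sections 3--5. The letters $c,C$ denote positive constants independent of $n$.

\section{Random Model}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Put
$$\theta=\frac1{x^2},\quad c_1=\frac2\pi,\quad c_0=1-\frac2\pi,\quad R(y)=\frac{\varphi(y)}{\Phi(y)},\quad \nu(y)=y+R(y),\quad v=\nu'=1-R\nu .$$
The function $v$ is the variance of a truncated Gaussian variable, so $0<v<1$. We use the table values $\Phi(0.51)=0.69497\ldots$ and $\varphi(0.51)=0.35029\ldots$, which give $0.504<R(0.51)<0.5041$. Then
$$c_0\le v(y)\le0.49,\qquad 0<v'(y)\le0.47\qquad(0\le y\le0.51).\eqno(3)$$
Indeed, on this interval $v\le1-\frac12\sqrt{c_1}<c_1\le\nu^2$, so $v'=R(\nu^2-v)>0$. Also $v(0)=c_0$, and $v'=(1-2v)\nu+vy\le(1-2c_0)\nu+c_0y<0.47$.

{\bf A).} {\it For $0<\alpha\le\alpha_0=c_1/\theta^2$ the equation
$$\theta\alpha=(R(s)-s)\sqrt{\alpha-sR(s)}-2sR(s)\eqno(4)$$
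has exactly one root with $0\le s<R(s)$ and $sR(s)<\alpha$. It is positive unless $\alpha=\alpha_0$.}

The condition $s<R(s)$ forces $s<0.51$, and there $sR(s)$ increases. So the right side of Eq.(4) has a negative derivative and falls from $\sqrt{c_1\alpha}$ to a negative value. This proves A).

From now on $R=R(s)$, $\nu=\nu(s)$ and
$$z=sR,\quad\lambda=\sqrt{\alpha-z},\quad\mu=\lambda+R,\quad t=\lambda-s,\quad K=\alpha(1+\theta).\eqno(5)$$
Eq.(4) says that $K=t\mu$. We define
$$\Sigma(\alpha,\theta)=\ln2\Phi(s)-\lambda R+\frac z2+\frac\alpha2\ln\frac{\mu^2}\alpha.\eqno(6)$$

{\bf B).} {\it There is a unique $\alpha_c(x)\in(0,\alpha_0)$ such that $\Sigma>0$ for $\alpha<\alpha_c$ and $\Sigma<0$ for $\alpha_c<\alpha\le\alpha_0$. It increases continuously with $x$, and
$$\alpha_c(x)\sim\frac2{\pi e}\,e^{-2/x^2}\quad(x\to0),\qquad\alpha_c(x)\sim h_*^2x^4\quad(x\to\infty).\eqno(7)$$
Here $h_*=R(s_*)-s_*$, where $\ln2\Phi(s_*)=R(s_*)^2/2$.}

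The number $h_*\approx0.3513$ is the maximal gap of \cite{TA,DGZ}. To prove B), note that $\Sigma$ is the value of
$$\ln2\Phi(\ell-K/y)+\ell^2/2-\ell y+\tfrac\alpha2\left(1+\ln(y^2/\alpha)\right)$$
at its stationary point $(\ell,y)=(\lambda,\mu)$. Hence $\partial_\theta\Sigma=-\alpha R/\mu<0$ and $\alpha\,\partial_\alpha\Sigma-\Sigma=z/2-\ln2\Phi(s)$. The latter is negative, since $\ln2\Phi(s)=\int_0^sR(y)dy\ge z$. Thus $\Sigma/\alpha$ strictly decreases in $\alpha$. At $\alpha_0$ we have $\Sigma=\lambda^2\ln(1+R/\lambda)-\lambda R<0$.

If $\theta$ is bounded below and $\theta^2\alpha\to0$, Eq.(4) gives $z=\alpha+o(\alpha)$ and $\lambda R=(\theta+2)\alpha+o(\alpha)$. Therefore
$$\Sigma/\alpha=\tfrac12\ln\frac2{\pi e\alpha}-\theta+o(1).$$
This proves the existence of $\alpha_c$ and the first formula (7). If $\alpha=h^2/\theta^2$ with $0<h<\sqrt{c_1}$ fixed and $\theta\to0$, then $R-s\to h$ and $\Sigma=\ln2\Phi(s)-R^2/2+o(1)$. The last expression increases with $s$, and the second formula follows.

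\medskip\noindent
{\bf C).} \underline{\bf Theorem 1.}

\noindent
{\it Let $x>0$ be fixed, $n\to\infty$ and $p/n\to\alpha\in(0,\infty)$. Let $\cal N$ be the number of spurious fixed points of the network (1), (2).

\noindent{\bf a)} If $\alpha>\alpha_c(x)$, then ${\cal N}=0$ with probability tending to one.

\noindent{\bf b)} If $\alpha<\alpha_c(x)$, then $\frac1n\ln{\cal N}\to\Sigma(\alpha,x^{-2})>0$ in probability.

\noindent{\bf c)} For every $\alpha$, with probability tending to one, $\pm\vec\varepsilon$ are the only ground states, and all the spurious fixed points satisfy $|\sum_i\sigma_i|\le C\sqrt n$.}

\medskip
Thus the inverse function $x_c(\alpha)$ is the counterpart of the first rebuilding point $x_1$ of \cite{Lit}. For $x<x_c(\alpha)$ the dynamics reaches $\pm\vec\varepsilon$ from every initial state.

\section{Ground State and Upper Bound}

$\bf 1^\circ.$ Multiply $\bf S$ on the left by an orthogonal matrix with first row $(1,\ldots,1)/\sqrt p$. This does not change $\bf J$. The first row of $\bf S$ becomes $\xi_i=\sqrt p+x\zeta_i$, and the other $d=p-1$ rows form a matrix $x\bf G$. The entries of $\vec\zeta$ and $\bf G$ are independent standard Gaussian variables. Let $\vec g_i$ be the columns of $\bf G$, and put
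$$f_i(\vec\sigma)=\frac{\sigma_i(\vec g_i,{\bf G}\vec\sigma)}n,\qquad b(\vec\sigma)=\frac{(\vec\xi,\vec\sigma)}{\sqrt p}=\sum_i\sigma_i+\frac{x(\vec\zeta,\vec\sigma)}{\sqrt p}.\eqno(8)$$
With probability tending to one, $\|{\bf G}\|\le C\sqrt n$, $\|\vec\zeta\|\le2\sqrt n$, and uniformly in $i$ we have $\xi_i/\sqrt p\to1$ and $\|\vec g_i\|^2/n\to\alpha$. On this event, uniformly in $i$ and $\vec\sigma$,
$$\frac{\sigma_i}{x^2n}\sum_jJ_{ij}\sigma_j=f_i-K+\theta\alpha b\,\sigma_i+o(1+|b|).\eqno(9)$$

Reversing $m$ coordinates of $\vec\varepsilon$, $1\le m\le n/2$, raises the energy by at least $\frac4n\left(pmn/4-x^2\|{\bf G}\|^2\sqrt{mn}\right)>0$. So $\pm\vec\varepsilon$ are the only ground states.

Let $\vec\sigma$ be a spurious fixed point. Choose its sign so that $b\ge0$, and let $m\ge1$ be the number of its negative coordinates. By Eq.(9) each of them has $f_i\ge\theta\alpha b/2$. Since $\sum f_i^2\le\|{\bf G}\|^4/n$, we get $mb^2\le Cn$. But $b=n-2m+O(\sqrt n)$, so $m<n/4$ is impossible. Hence $b\le C$ and $\sum\sigma_i=O(\sqrt n)$. This proves c).

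$\bf 2^\circ.$ Fix $\vec\sigma$ and put $X_i=\sigma_i(\vec g_i,{\bf G}\vec\sigma)/\|{\bf G}\vec\sigma\|$ and $y=\|{\bf G}\vec\sigma\|/n$. Then $\sum X_i=ny$ and $f_i=yX_i$. Given ${\bf G}\vec\sigma$, the $X_i$ are standard Gaussian variables conditioned on their sum, while $ny^2$ has the law $\chi^2_d$. So the density of $(X_i)$ with respect to the standard Gaussian measure is
$$\frac{\sqrt{2\pi}\,(y\sqrt n)^{d-1}}{2^{d/2-1}\Gamma(d/2)}\asymp\frac1y\left(\frac{eny^2}d\right)^{d/2},\qquad y=\frac1n\sum X_i>0,\eqno(10)$$
where $\asymp$ means equality up to bounded factors.

Condition on $\vec\zeta$, fix a small $\delta>0$, and let $|b(\vec\sigma)|\le C$. On the event of item $1^\circ$, a fixed point satisfies $yX_i\ge K_i=K-\delta-\theta\alpha b\sigma_i$. The $K_i$ are bounded and their average is at least $K-2\delta$. Also $K-2\delta\le y^2\le C$. Cut the range of $y$ into intervals of length $\delta$. By exponential tilting with a bounded parameter $\ell$, the Gaussian measure of the event on one interval is at most
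$$e^{n(\ell^2/2-\ell y+C\delta)}\prod_i\Phi(\ell-K_i/y+C\delta).$$
Let $\alpha\le\alpha_0$. Take $\ell=y-R$ and bound the concave function $\ln\Phi$ by its tangent at $s$. By Eq.(10), the mean number of such fixed points has exponent at most $C\delta$ plus the maximum over $y$ of
$$\ln2\Phi(s)-z-\frac{RK}y-\frac{(y-R)^2}2+\frac\alpha2\left(1+\ln\frac{y^2}\alpha\right).\eqno(11)$$
This function is concave, it is stationary at $y=\mu$, and there it equals $\Sigma$. If $\alpha>\alpha_0$, use the tangent at $s=0$. Expression (11) only grows when $\theta$ is lowered to $\sqrt{c_1/\alpha}$, and then its maximum is negative by B). Markov's inequality now gives a) and the upper bound in b).

\section{Inequality for Pairs of States}

In this Section $\Sigma>0$. Eqs.(4),(5) imply
$$0<s<R,\quad\lambda\ge2s,\quad\mu=t+\nu\ge3s,\quad\alpha=t^2+s(t+\mu)\le t\mu<\mu^2.\eqno(12)$$
A pair of states will be described by the fractions $\beta_+,\beta_->0$ of equal and of opposite coordinates, and by the angle $2\omega$ between ${\bf G}\vec\sigma$ and ${\bf G}\vec\sigma'$. For $0<\omega<\pi/4$ put
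$$w_+=\cos^2\omega,\quad w_-=\sin^2\omega,\quad k=\tan\omega,\quad j=1-k,\quad s_+=s,\quad s_-=sk,$$
$$r_\pm=\beta_\pm/w_\pm,\qquad q=w_+-w_-,\qquad\rho=\beta_+-\beta_-.$$
Let $P(w,y)$ be the standard Gaussian measure of the planar wedge $\sqrt w\,X-\sqrt{1-w}\,|Y|\ge-y$. Put
$$P_\pm=P(w_\pm,s_\pm),\qquad R_\pm=w_\pm\,\partial_y\ln P(w_\pm,s_\pm),\qquad m_\pm=t+s_\pm+R_\pm.$$
In Section 5 the ratio of the second moment to the squared first moment is controlled by
$$D=\sum_\pm\Bigl[\beta_\pm\ln\frac{P_\pm}{2\beta_\pm\Phi(s)^2}-\frac\alpha2\ln r_\pm+\frac{r_\pm(t+s_\pm)^2-\lambda^2}2+(s-s_\pm)\mu-\frac{(r_\pm m_\pm-\mu)^2}{2r_\pm}\Bigr].\eqno(13)$$

\noindent\underline{\bf Theorem 2.}

\noindent{\it If $\Sigma(\alpha,\theta)>0$, then for all $\omega$ and $\beta_\pm$
$$D\le-c\,(q^2+\rho^2),\eqno(14)$$
where $c>0$ can be chosen locally uniformly in $(\alpha,\theta)$.}

\medskip
Two wedge probabilities also occur in \cite{MSS}. The device here is the choice $s_-=ks_+$, for which halves of the two wedges fit together into a quadrant. This is a geometric form of an identity of Owen \cite{Owen}.

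$\bf 1^\circ.$ {\it The wedges.} Both wedges have the apex $(-s/\cos\omega,0)$. Their half-angles are $\pi/2-\omega$ and $\omega$. The upper half of the first and the lower half of the second form a quadrant whose sides are at distances $s$ and $sk$ from the origin. Hence $P_++P_-=2\Phi(s)\Phi(sk)$. Integration along the sides gives $\partial_yP(w_\pm,s_\pm)=2\varphi(s_\pm)\Phi(s_\mp)$. Define
$$\beta^\circ_\pm=\frac{P_\pm}{P_++P_-},\qquad\gamma=\frac{\beta^\circ_-}{w_-},\qquad\eta^\circ=1-\frac{\beta^\circ_+}{w_+}=k^2(\gamma-1).$$
Then
$$R_+=R/(1-\eta^\circ),\qquad R_-=R(sk)/\gamma.\eqno(15)$$
In polar coordinates $(\varrho,\vartheta)$ at the apex, the Gaussian density is proportional to $\varrho\exp(-\varrho^2/2+\varrho s\cos\vartheta/\cos\omega)$. So the density of $\vartheta$ and the conditional mean of $X$ both decrease in $|\vartheta|\le\pi/2$. The mean of $X$ on a wedge is $R_\pm/\sqrt{w_\pm}$. Therefore
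$$2\omega/\pi\le\beta^\circ_-\le1/2,\qquad R_-\ge kR_+.\eqno(16)$$
The function $2\omega-2\sin^2\omega-(\pi-2)\sin\omega\cos\omega$ vanishes at $0$ and $\pi/4$. Its derivative $2\cos2\omega\,[\tan(\pi/4-\omega)+1-\pi/2]$ changes sign once, from plus to minus. So the function is nonnegative, and Eq.(16) gives
$$\gamma\ge1+c_0j/k.\eqno(17)$$
In particular $\eta^\circ>0$, $R_+\ge R$ and $R_-\ge kR$.

We need three consequences. First, define $\tilde\nu$ by $j\tilde\nu=\mu-m_-=sj+R-R_-$. By Eq.(3), $R(sk)\le R+c_1sj$. Thus Eqs.(15),(17) give $R-R_-\ge j(c_0R-c_1sk)/(c_0+c_1k)$. Since $R>s$, we get $\tilde\nu\ge2c_0s/(c_0+c_1k)$. Hence
$$0.72\,s\le\tilde\nu\le\nu,\qquad\text{and}\quad\tilde\nu\ge s\ \text{ if }j\ge1/2.\eqno(18)$$
Second, $R_-\ge kR_+$ means $(1-\eta^\circ)R(sk)/R\ge k+\eta^\circ/k$, where $1\le R(sk)/R\le1+c_1j$. So $\eta^\circ\le\frac53jk/(1+k)$. As $jk/(1+k)\le3-2\sqrt2$,
$$\tfrac87\eta^\circ\le\min(\tfrac13,j).\eqno(19)$$
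Third, put
$$I=\sum_\pm\beta_\pm\ln\frac{\beta_\pm}{\beta^\circ_\pm},\qquad\tau=\frac{k(r_--1)}j,\qquad\eta=1-r_+=\tau jk.$$
Pinsker's inequality gives $I\ge2(\beta_+-\beta_+^\circ)^2$. Moreover,
$$I\ge\tfrac12(c_0-\tau)^2j^2k\qquad\text{if }\tau\le c_0.\eqno(20)$$
Indeed, $\hat\beta=w_-(1+c_0j/k)$ then satisfies $\beta_-\le\hat\beta\le\beta_-^\circ\le1/2$, so $I\ge(\hat\beta-\beta_-)^2/(2\hat\beta(1-\hat\beta))$. Here $\hat\beta-\beta_-=(c_0-\tau)jk/(1+k^2)$ and $\hat\beta(1-\hat\beta)\le k/(1+k^2)^2$.

$\bf 2^\circ.$ {\it Splitting of $D$.} Let $\psi(r)=r-1-\ln r$. Using Eq.(12) and the identities $\sum r_\pm s_\pm^2=\sum s_\pm^2$ and $\eta=k^2(r_--1)$, we rewrite Eq.(13) as
$$D=B(k)-I+M_++M_-,\eqno(21)$$
where
\begin{align*}
B(k)&=\ln\frac{\Phi(sk)}{\Phi(s)}-\frac{s^2(1-k^2)}2+sj\nu=s^2j^2\int_0^1y\,v(sk+sjy)\,dy,\\
2M_+&=\alpha\psi(r_+)-(r_+m_+-\mu)^2/r_+,\\
2M_-&=\alpha\psi(r_-)-\Lambda(r_--1)-(r_-m_--\mu)^2/r_-,\qquad\Lambda=js(t+\mu+\nu k).
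\end{align*}
The ratio $B(0)/s^2$ increases with $s$, and $B(0)=z+s^2/2-\ln2\Phi(s)$ is less than $0.058$ at $s=0.51$. Together with Eq.(3) this gives
$$B(0)\le0.225s^2,\qquad B(k)\le0.245s^2j^2,\qquad B(k)-j^2B(0)\le\tfrac{0.47}6s^3j^2k\le0.04s^2j^2k.\eqno(22)$$
Let $u=1-1/r_-$ and $\chi(u)=u+(1-u)\ln(1-u)$. Then
$$2M_-=r_-\left[\alpha\chi(u)-\Lambda u-(\mu u-j\tilde\nu)^2\right].\eqno(23)$$
The function $\chi$ is convex, and $\chi(u)\le u^2/2$ for $u\le0$. On $[0,1]$ it equals $\sum_{i\ge2}u^i/(i(i-1))$, so there $\chi(u)\le u^2$ and $\chi(ju)\le j^2\chi(u)$.

Put $\delta_0=\min(\Sigma,s^2/100)$ and $B_*=B(0)+\delta_0\le0.235s^2$. We shall show that
$$D\le-\delta_0j^2/2-I/100.\eqno(24)$$
This implies Eq.(14), since $q\le2j$ and $|\rho|\le q+\sqrt{2I}$.

$\bf 3^\circ.$ {\it The term $M_-$ for $\tau\ge0$.} Let $h(a)=\alpha\chi(a)-s(t+\mu)a$. We claim that
$$h(a)-(\mu a-\tilde\nu)^2\le-2(1-a)B_*,\qquad0\le a\le1.\eqno(25)$$
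For $r=1/(1-a)$, maximization over $r$ gives
\begin{align*}
\frac{h(a)-(\mu a-\nu)^2}{2(1-a)}&=-\frac\alpha2\ln r-\frac{\mu^2}{2r}+t\mu-\frac{t^2}2\\
&\le-\frac\alpha2\Bigl(1+\ln\frac{\mu^2}\alpha\Bigr)+t\mu-\frac{t^2}2=-\Sigma-B(0)\le-B_*.
\end{align*}
Since $\tilde\nu\le\nu$, this proves Eq.(25) for $a\ge\nu/\mu$. If $y=\mu a\le s$, then Eq.(12) gives $h(a)\le-sy-\frac t\mu y(s-y)\le-sy$, and
$$-sy-(y-\tilde\nu)^2\le s^2/4-s\tilde\nu\le-0.47s^2\le-2B_*.$$
These two estimates also show that the convex function $h(a)+2(1-a)B_*$ is nonpositive at $s/\mu$ and at $\nu/\mu$. So it is nonpositive between them, and Eq.(25) is proved.

Let $0\le\tau\le1$. Then $u=ja$ with $a\in[0,1]$, and $r_-ka=\tau$, $r_-(1-a)=1-\tau$. By Eqs.(23),(25),
$$2M_-\le r_-j^2\left[h(a)-(\mu a-\tilde\nu)^2-s\nu ka\right]\le-j^2\left[2(1-\tau)B_*+\tau s\nu\right].$$
Let $\tau>1$. Then $u>j$ and $r_-k>1$. The bracket in Eq.(23) is at most $\alpha u^2-\Lambda u-(\mu u-j\nu)^2$. At $u=j$ this concave quadratic has the value $-j^2s\nu k$ and the slope $2j(\alpha-t\mu)-\Lambda<0$. So $2M_-\le-j^2s\nu$. In both cases, with $\bar\tau=\min(\tau,1)$,
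$$M_-\le-j^2\left[(1-\bar\tau)B_*+\bar\tau s\nu/2\right].\eqno(26)$$

$\bf 4^\circ.$ {\it The term $M_+$ for $\tau\ge0$.} By Eq.(15), $r_+m_+-\mu=\Delta-\lambda\eta$, where
$$\Delta=R\,\frac{\eta^\circ-\eta}{1-\eta^\circ}=R\,\frac{\beta_+-\beta_+^\circ}{\beta_+^\circ},\qquad\Delta^2\le2c_1I.$$
Since $\psi(1-\eta)\le\eta^2/(2r_+)$, we have $2r_+M_+\le(\lambda^2+z)\eta^2/2-(\lambda\eta-\Delta)^2$.

If $\eta\ge\frac87\eta^\circ$, then $\Delta\le-R\eta/8$. As $\lambda R\ge2z$, we get $M_+\le0$. Otherwise Eq.(19) gives $r_+\ge2/3$ and $\eta^2\le\bar\tau j^2$, and we use $(\lambda\eta)^2/2-(\lambda\eta-\Delta)^2\le\Delta^2$. If $\tau\le1/9$, then even $r_+\ge35/36$. Thus always
$$M_+\le\tfrac38z\bar\tau j^2+\kappa I,\qquad\kappa=\begin{cases}0.655,&\tau\le1/9,\\0.96,&\tau>1/9.\end{cases}\eqno(27)$$

We have $s\nu/2-3z/8-B_*\ge0.39s^2$. So Eqs.(21),(22),(26),(27) give
$$D+\delta_0j^2\le0.04s^2j^2k-0.39\,\bar\tau s^2j^2-(1-\kappa)I.$$
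For $\tau>1/9$ the second term outweighs the first. For $\tau\le1/9$, Eq.(20) gives $0.335\,I\ge0.0106j^2k\ge0.04s^2j^2k$. This proves Eq.(24) for $\tau\ge0$.

$\bf 5^\circ.$ {\it The case $\tau<0$.} Now $r_+>1$. Since $m_+\ge\mu$, $\psi(r)\le(r-1)^2/r$ and $\alpha<\mu^2$, we have $M_+\le0$. By Eq.(20), $1.98\,I\ge0.99c_0^2j^2k\ge s^2j^2k/2$. With Eq.(22) this yields
$$2D+0.02\,I+0.01s^2j^2\le s^2j^3/2+2M_-.$$
Write $\mu u=-jsy$ with $y>0$. Then $1/r_-\le1+y/3$. Also $\Lambda\le2js\mu$. If $\tilde\nu\ge as$, Eq.(23) shows that the right side is at most
$$r_-s^2j^2\Bigl[\frac j2\Bigl(1+\frac y3\Bigr)+\frac{y^2}2+2y-(y+a)^2\Bigr]\le r_-s^2j^2\Bigl[\frac j2-a^2+\frac12\Bigl(2-2a+\frac j6\Bigr)^2\Bigr].$$
By Eq.(18) we may take $a=0.72$ for $j\le1/2$ and $a=1$ for $j\ge1/2$. The last bracket is negative in both cases. This proves Eq.(24) and Theorem 2.

\section{Existence of Spurious Fixed Points}

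Let $\alpha<\alpha_c(x)$, and fix $\theta'>\theta$ with $\Sigma(\alpha,\theta')>0$. In items $1^\circ$--$3^\circ$ we write $\alpha$ for $d/n$, and the quantities (5),(6) are taken at $(d/n,\theta')$. Let $H(\beta)=-\beta\ln\beta-(1-\beta)\ln(1-\beta)$.

$\bf 1^\circ.$ {\it First moment.} Call $\vec\sigma$ {\it good} if all $X_i\ge t$ and $n\mu\le\|{\bf G}\vec\sigma\|\le n\mu+C_0$. A good vector has all $f_i\ge t\mu=K$. The law $N(\lambda,1)$ conditioned on $[t,\infty)$ has mean $\mu$. Tilt to this law and apply the Berry--Esseen theorem. For a large constant $C_0$, Eq.(10) then gives
$$\Pi_1=\Pr(\vec\sigma\text{ is good})\ge c\,n^{-1/2}2^{-n}e^{n\Sigma}.\eqno(28)$$
Let $\cal B$ be the set of vectors with $\sum\sigma_i\in\{0,1\}$, so that $|{\cal B}|\asymp2^nn^{-1/2}$. Let $Z$ be the number of good vectors in $\cal B$. Then ${\rm E}Z\ge ce^{n\Sigma}/n$.

$\bf 2^\circ.$ {\it Second moment.} Let $\vec\sigma'\ne\pm\vec\sigma$, and let $\Pi_2$ be the probability that both vectors are good. Replacing $\vec\sigma'$ by $-\vec\sigma'$ preserves goodness, exchanges $\beta_+$ with $\beta_-$, and sends $\omega$ to $\pi/2-\omega$. So it suffices to bound the contribution of $\omega<\pi/4$.

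The sums of $\sigma_i\vec g_i$ over the equal and over the opposite coordinates are $({\bf G}\vec\sigma\pm{\bf G}\vec\sigma')/2$. They are independent Gaussian vectors. Given them, project the vectors $\sigma_i\vec g_i$ on the plane of ${\bf G}\vec\sigma$ and ${\bf G}\vec\sigma'$. The projections are standard planar Gaussian vectors conditioned on the two sums. Take the inner bisector of the angle as the $X$-axis for the first group, and the outer bisector for the second. Goodness requires the projections to lie in the wedges $\sqrt{w_\pm}X-\sqrt{w_\mp}|Y|\ge t$. The sums have $X$-coordinates $\bar L\sqrt{w_\pm}$, where $\bar L=n\mu+O(1)$ is the average of $L=\|{\bf G}\vec\sigma\|$ and $L'=\|{\bf G}\vec\sigma'\|$.

Let $F_\pm$ be the $n\beta_\pm$-fold convolution of the Gaussian density restricted to the wedge, evaluated at the prescribed sum. The exponential factors in the $d$-dimensional and the planar densities of the sums cancel. So the contribution is the integral of $F_+F_-\,dL\,dL'\,d\omega$ with the weight
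$$\frac{|S^{d-1}|\,|S^{d-2}|\,(LL')^{d-1}\sin^{d-2}2\omega}{2^{d-1}(2\pi)^{d-2}(n^2\beta_+\beta_-)^{d/2-1}}\le Cn^{3/2}\Bigl(\frac{e\mu^2}\alpha\Bigr)^d(r_+r_-)^{1-d/2}.\eqno(29)$$
Here $|S^{d-1}|$ is the area of the unit sphere in ${\rm R}^d$, and we used Stirling's formula. On the wedges $X\ge t/\sqrt{w_\pm}$, so the integrand vanishes unless $r_\pm\le\bar L/(nt)\le C$.

We use two standard facts \cite{BGVV}. Marginals and convolutions of log-concave functions are log-concave. The maximum of a log-concave planar density is within absolute constant factors of $(\det{\rm Cov})^{-1/2}$. Hence the maximum of the $N$-fold convolution of such a density is at most $C/N$ times its own maximum.

Fix one sign, and write $w,r,\beta$ without it and $N=n\beta$. For any real $y$, tilt by $e^{\ell X}$ with $\ell=(t+y)/\sqrt w$. The tilted density is log-concave and is at most $1/P(w,y)$. Thus
$$F_\pm\le\frac CN\,P(w,y)^{N-1}\exp\left\{nr(t+y)^2/2-(t+y)\bar L\right\}.$$
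Bound the concave function $\ln P(w,\cdot)$ by its tangent at $s_\pm$, and choose $y=s_\pm+\mu/r-m_\pm$. By Eqs.(15),(16), $R_\pm\le C\sqrt w$. We obtain
$$F_\pm\le\frac C{NP_\pm}\exp\Bigl\{n\Bigl[\beta\ln P_\pm+\frac{r(t+s_\pm)^2}2-(t+s_\pm)\mu-\frac{(rm_\pm-\mu)^2}{2r}\Bigr]+\frac C{r\sqrt w}\Bigr\}.\eqno(30)$$
The main exponents in Eqs.(29),(30) add up to $n[2\Sigma-\ln2-H(\beta_+)+D]$.

If $q\le1/2$ and $|\rho|\le1/2$, the other factors amount to $O(n^{-1/2})$. By Theorem 2, integration over $\omega$ gives a further factor $Cn^{-1/2}e^{-cn\rho^2}$.

Outside this region $D\le-c$. There $w_\pm\ge\beta_\pm/C\ge c/n$ and $P_\pm\ge cn^{-1/2}$. Eq.(13) also gives $1/r_++1/r_-\le C(1+|D|)$, because $r_\pm\le C$. So the other factors are at most $\exp\{C\sqrt n(1+|D|)\}$, and their product with $e^{nD}$ is exponentially small. Together with Eq.(28) this shows that
$$\Pi_2\le C\,\Pi_1^2\,2^ne^{-nH(\beta_+)}e^{-cn\rho^2}.$$

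For $\vec\sigma\in\cal B$, the number of $\vec\sigma'\in\cal B$ at Hamming distance $2m=n\beta_-$ is $\binom{\lceil n/2\rceil}m\binom{\lfloor n/2\rfloor}m$. It is always at most $e^{nH(\beta_+)}$, and at most $Ce^{nH(\beta_+)}/n$ when $|\rho|\le1/2$. Summation gives ${\rm E}Z^2\le2{\rm E}Z+C({\rm E}Z)^2$. By the Paley--Zygmund inequality,
$$\Pr(Z\ge Z_0)\ge c,\qquad Z_0=\lceil{\rm E}Z/2\rceil.\eqno(31)$$

$\bf 3^\circ.$ {\it From positive to high probability.} As in \cite{MSS}, we exploit the symmetry between the neurons, here through the superconcentration method \cite{Cha}. Let $T({\bf G})$ be the $Z_0$th largest of the numbers $\min_if_i(\vec\sigma)$, $\vec\sigma\in\cal B$. By Eq.(31), $\Pr(T\ge K)\ge c$. We show that ${\rm Var}\,T\to0$.

The function $T$ is continuous and piecewise quadratic. Near almost every $\bf G$ it coincides with some $f_i(\vec\sigma)$. The index $i=i({\bf G})$ is unique, since different indices give different polynomials. By symmetry it is uniformly distributed. With $\vec e_i$ the coordinate vectors,
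$$\nabla T=\frac{\sigma_i}n\left[({\bf G}\vec\sigma)\,\vec e_i^{\,\rm T}+\vec g_i\,\vec\sigma^{\rm T}\right].$$
Let ${\bf G}'$ be a standard Gaussian matrix whose entries have correlation $a$ with the corresponding entries of $\bf G$. The Gaussian variance formula and hypercontractivity \cite{Cha} state that
$${\rm Var}\,T=\int_0^1{\rm E}\bigl(\nabla T({\bf G}),\nabla T({\bf G}')\bigr)\,da,\qquad\Pr({\bf G}\in A,\ {\bf G}'\in A)\le\Pr({\bf G}\in A)^{2/(1+a)}.$$
Put $U=\max(\|{\bf G}\|^2,\|{\bf G}'\|^2)/n$. This variable has bounded moments. The scalar product of the gradients is at most
$$2U\left({\bf1}\{i({\bf G})=i({\bf G}')\}+n^{-1/2}\right)+\frac1n\max_{i\ne l}|(\vec g_i,\vec g_l^{\,\prime})|.$$
For $i\ne l$ the two columns are independent, so the last term has mean $O(\sqrt{\ln n/n})$. Also $\Pr(i({\bf G})=i({\bf G}'))\le n^{1-2/(1+a)}\to0$ for each $a<1$. The Cauchy--Schwarz inequality and dominated convergence give ${\rm Var}\,T\to0$.

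Consequently, for every $\delta>0$, with probability tending to one there is a set ${\cal S}\subset\cal B$ of $Z_0$ vectors with all $f_i\ge K-\delta$. This set depends on $\bf G$ only.

$\bf 4^\circ.$ {\it The field of the standard.} We return to the limiting value of $\alpha$. The vectors of $\cal S$ satisfy $f_i\ge\alpha(1+\theta')-2\delta$. Take $\delta$ so small that $(2+\theta\alpha)\delta<\alpha(\theta'-\theta)$. By Eq.(9), each $\vec\sigma\in\cal S$ with $|b(\vec\sigma)|\le\delta$ is a spurious fixed point. By Eq.(8), this condition says that $(\vec\zeta,\vec\sigma)/\sqrt n$ lies in an interval which is the same for all $\vec\sigma\in\cal B$. Its length is bounded below and its endpoints are bounded.

Condition on $\bf G$ and fix an integer $m$. Choose $a\in(0,1/3)$ with $H(4a^2)<\Sigma(\alpha,\theta')/2$. The configuration vectors within distance $a\sqrt n$ of a subspace of dimension less than $m$ can be covered by $(3/a)^m$ balls of radius $2a\sqrt n$. So there are at most $(3/a)^me^{nH(4a^2)}=o(Z_0)$ of them. Hence we can select greedily at least $Z_0/(2m)$ disjoint sequences of $m$ vectors from $\cal S$, in which each vector is at distance at least $a\sqrt n$ from the span of its predecessors.

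Reveal the values $(\vec\zeta,\vec\sigma)/\sqrt n$ along one sequence. Given the earlier values, each is Gaussian with variance in $[a^2,1]$, and its conditional mean has second moment at most $1$. When this mean is at most $A$ in absolute value, the interval is hit with conditional probability at least some $c_A>0$ independent of $m$ and $n$. By Markov's inequality, more than $m/2$ of the means exceed $A$ in absolute value with probability at most $2/A^2$. So the whole sequence misses the interval with probability at most
$$2/A^2+(1-c_A)^{m/2}.$$
This is arbitrarily small for large $A$ and then large $m$. By Markov's inequality again, with probability arbitrarily close to one at least half of the sequences contain a fixed point. Then
$${\cal N}\ge Z_0/(4m)\ge e^{n\Sigma(\alpha,\theta')-o(n)}.$$
Letting $\theta'\downarrow\theta$ gives the lower bound in b). Theorem 1 is proved.

\medskip
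\underline{\bf Note.} Item $2^\circ$ of Section 3 with $b=0$ and items $1^\circ$--$3^\circ$ above concern only the matrix $\bf G$. So they also apply to the usual Hopfield model with $p\approx\alpha n$ unbiased Gaussian patterns. In that model, for $\theta>0$, the number of states with all $\sigma_i\sum_jJ_{ij}\sigma_j\ge\theta p$ is $e^{n\Sigma+o(n)}$ if $\alpha<\alpha_c(\theta^{-1/2})$, and zero if $\alpha>\alpha_c(\theta^{-1/2})$, with probability tending to one. Thus the largest gap allowed by the mean count is attained at every load.

\section{Summary}

For independent Gaussian distortions of all the coordinates we have found the exact boundary of the region where the standard is the only memory of the network, and the exponent of the number of spurious fixed points outside it. The standard is the ground state on both sides of the boundary. So, unlike in the symmetric models of \cite{Lit}, the ground state does not show whether learning is complete. The number of presentations needed to remove all the other fixed points is proportional to the size of the network, with the coefficient $\alpha_c(x)$.

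We have not treated the critical value $\alpha=\alpha_c$ itself, non-Gaussian distortions, or the basins of attraction of the spurious fixed points.

\end{document}
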